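# Density of torus-invariant Toeplitz operators for all plurisubharmonic weights, with optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmeral and Maximenko proved that the eigenvalue sequences of radial Toeplitz operators on the Fock space are dense among the bounded sequences that are uniformly continuous in the square-root metric. We extend this theorem to every torus-invariant plurisubharmonic weight on every pseudoconvex Reinhardt domain in $\mathbb C^d$. The square-root metric is replaced by an explicit Hellinger metric. Symbols of norm at most $K$ approximate Lipschitz sequences within $C_d/\log\log K$, uniformly over all domains and weights, and this rate is optimal. For the Gaussian weight the optimal rate is $(\log K)^{-1/2}$. In one variable we also identify the radial Toeplitz C\*-algebra of an arbitrary radial weight, and show that density can fail in that generality.

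## 1. Introduction

### Known results

Let $\mathrm{RO}$ be the algebra of bounded sequences on $\mathbb N_0$ that are uniformly continuous for $\rho(m,n)=|\sqrt m-\sqrt n|$. Esmeral and Maximenko [EM16] proved that the eigenvalue sequences of Toeplitz operators with bounded radial symbols on the Fock space are dense in $\mathrm{RO}$. The strongest related results I know are these.

- Dewage and Ólafsson [DO] extended the theorem to quasi-radial symbols for the Gaussian weight on $\mathbb C^d$.
- For radial symbols and standard weights on the ball, the analogue holds with a logarithmic metric [Su, GMV, BHV].
- On the classical Bergman and Fock spaces, Toeplitz operators are dense in the whole Toeplitz algebra [Xi, Fu]. Dawson, Dewage and Ólafsson [DDO] describe the radial part of that algebra for standard weights on bounded symmetric domains.
- Esmeral and Maximenko [EM25] approximate convergent sequences constructively, and ask for a simple formula covering all of $\mathrm{RO}$.
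- Bdarneh [Bd] showed that the square-root description fails for the weight $\exp(-(\log_+|z|)^{3/2})$.

These density theorems concern spaces with a transitive symmetry group. We need no such group.

### Setting

Let $\Omega\subset\mathbb C^d$ be a Reinhardt domain. Let $W$ be a measurable $\mathbb T^d$-invariant weight, finite almost everywhere and locally bounded below by positive constants. Let $A^2$ be the space of holomorphic functions in $L^2(\Omega,W\,dV)$, assumed nonzero, and let $\Pi$ be the orthogonal projection onto it. Put $T_fF=\Pi(fF)$ for $f\in L^\infty(\Omega)$.

In the coordinates $z_i=e^{x_i/2+\mathrm i\theta_i}$ define
$$w(x)=\pi^de^{x_1+\dots+x_d}(1_\Omega W)(z),\qquad M(s)=\int_{\mathbb R^d}e^{s\cdot x}w(x)\,dx .$$
For $s\in\Theta=\{M<\infty\}$ and $a\in L^\infty(\mathbb R^d)$ put
$$p_s(x)=\frac{e^{s\cdot x}w(x)}{M(s)},\qquad \gamma_a(s)=\int a\,p_s .$$
Let $S=\Theta\cap\mathbb Z^d$. By Laurent expansion, $e_n=z^n/\sqrt{M(n)}$, $n\in S$, is an orthonormal basis of $A^2$. Invariant symbols are the functions of $x$, and $T_ae_n=\gamma_a(n)e_n$ (see [QV]).

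Our metric is the Hellinger distance:
$$H(s,t)^2=\tfrac12\|\sqrt{p_s}-\sqrt{p_t}\|_2^2=1-\frac{M(\frac{s+t}2)}{\sqrt{M(s)M(t)}} .$$
Write $\mathrm{BUC}(S)$ for the bounded $H$-uniformly continuous functions on $S$, and set
$$\|\sigma\|_{\rm Lip}=\|\sigma\|_\infty+\sup_{m\ne n}\frac{|\sigma(m)-\sigma(n)|}{H(m,n)},\qquad E_K(\sigma)=\inf_{\|a\|_\infty\le K}\ \sup_S|\sigma-\gamma_a| .$$
Throughout, $K\ge16$.

### New results

**Theorem 1.** *Let $\Omega$ be pseudoconvex and let $W=e^{-\varphi}$ with $\varphi$ invariant and plurisubharmonic.*

(a) *The sequences $\gamma_a$ form a dense subspace of $\mathrm{BUC}(S)$.*

(b) *If $\|\sigma\|_{\rm Lip}\le1$, then $E_K(\sigma)\le C_d/\log\log K$, where $C_d$ depends only on $d$.*

(c) *A diagonal operator lies in the C\*-algebra generated by all $T_f$, $f\in L^\infty(\Omega)$, if and only if its eigenvalue sequence lies in $\mathrm{BUC}(S)$.*

(d) *The rate in (b) is optimal. There are a radial subharmonic $\varphi$ on $\mathbb C$, a Lipschitz $\sigma$ and $c>0$ such that $E_K(\sigma)\ge c/\log\log K$ for all $K$.*

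For the Gaussian weight on $\mathbb C$ we have $H\asymp\min(1,\rho)$, so (a) contains the theorem of [EM16]. Section 8 computes $H$ in this and other cases.

The Gaussian weight admits a better rate. Fix a radial Schwartz function $\kappa\ge0$ on $\mathbb C=\mathbb R^2$ with $\int\kappa=1$ and with $\hat\kappa(\xi)=\int\kappa(z)e^{-\mathrm i\xi\cdot z}dz$ supported in the unit disc. For $\lambda\ge1$ define $G_\lambda$ and the radial symbol $a_\lambda$ by
$$\hat G_\lambda(\xi)=e^{|\xi|^2/4}\hat\kappa(\xi/\lambda),\qquad a_\lambda=G_\lambda*\tilde\sigma,\qquad \tilde\sigma(z)=e^{-|z|^2}\sum_n\sigma(n)\frac{|z|^{2n}}{n!}.$$

**Theorem 2.** *Let $W=\pi^{-1}e^{-|z|^2}$ on $\mathbb C$. Suppose that $\sigma$ is bounded and $|\sigma(m)-\sigma(n)|\le\omega(\rho(m,n))$, with $\omega$ concave and nondecreasing. Then*
$$\|a_\lambda\|_\infty\le Ce^{\lambda^2}\|\sigma\|_\infty,\qquad \|\sigma-\gamma_{a_\lambda}\|_\infty\le\omega(C/\lambda).$$
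*In particular $E_K(\sigma)\le C/\sqrt{\log K}$ when $\|\sigma\|_{\rm Lip}\le1$. Some Lipschitz $\sigma$ satisfies $E_K(\sigma)\ge c/\sqrt{\log K}$ for all $K$.*

Every $\sigma\in\mathrm{RO}$ has such an $\omega$ with $\omega(0+)=0$, so this is a formula of the kind requested in [EM25]. The deconvolution idea comes from quantum harmonic analysis [We, Fu]. The new content is the pair of matching estimates.

**Theorem 3.** *Let $d=1$, with no subharmonicity assumption on $W$.*

(a) *The C\*-algebra generated by the sequences $\gamma_a$ is $\mathrm{BUC}(S)$.*

(b) *There are a radial weight on $\mathbb C$ and a bounded radial symbol $a$ such that $\|T_a^2-T_f\|\ge\frac12$ for every $f\in L^\infty(\mathbb C)$.*

The proof of Theorem 1(a,b) cuts $\sigma$ into local pieces. Each piece is approximated by a symbol supported in a box $B_j$, with error at $s$ at most $\varepsilon\int_{B_j}p_s$. The boxes are disjoint, so these errors add up to at most $\varepsilon$.

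## 2. Local geometry

In Sections 2 and 3, $w\ge0$ is any measurable function on $\mathbb R^d$ that is not almost everywhere zero. By Cauchy–Schwarz,
$$|\gamma_a(s)-\gamma_a(t)|\le3\|a\|_\infty H(s,t).\tag{1}$$
The function $\Lambda=\log M$ is strictly convex on $\Theta$. Put
$$J(s,t)=-\log(1-H(s,t)^2)=\tfrac12\Lambda(s)+\tfrac12\Lambda(t)-\Lambda\big(\tfrac{s+t}2\big).$$
If $s'$ lies on the segment $[s,t]$, then
$$J(s,t)\ge J(s,s')+J(s',t).\tag{2}$$
Indeed, the difference is $\Lambda(\frac{s+s'}2)+\Lambda(\frac{s'+t}2)-\Lambda(s')-\Lambda(\frac{s+t}2)$. The last two arguments lie between the first two and have the same sum, so convexity applies.

When $p_t$ has finite second moments, let $\mu_t$ be its mean and $A_t$ the positive square root of its covariance matrix. Let $q_t$ be the density of $y=A_t^{-1}(x-\mu_t)$ under $p_t$. For $0<c\le1$, call such a point $t$ **$c$-regular** if
$$q_t\ge c\ \text{ a.e. on }\{|y|\le c\},\qquad \int e^{c|y|}q_t(y)\,dy\le1/c .$$

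We use the following standard fact ([LV, Theorem 5.14], [KS]). There is $c_d>0$ such that every log-concave probability density $q$ on $\mathbb R^d$ with mean zero and identity covariance satisfies
$$c_d1_{\{|y|\le c_d\}}\le q(y)\le c_d^{-1}e^{-c_d|y|}.\tag{3}$$

Under the hypotheses of Theorem 1, the logarithmic image of $\Omega$ is convex and $\varphi$ is a convex function of $x$. So $w$ and all $p_t$ are log-concave. By (3), **every $t\in\Theta$ is then $c$-regular, with $c$ depending only on $d$.**

Until the end of Section 3, constants depend only on $c$ and $d$, except as stated in Lemma 5. For a $c$-regular $t$ put $u=u_t(s)=A_t(s-t)$ and
$$L_t(u)=\log\int e^{u\cdot y}q_t(y)\,dy=\Lambda(s)-\Lambda(t)-\mu_t\cdot(s-t).$$
Under $p_s$, the variable $y$ has density $e^{u\cdot y-L_t(u)}q_t(y)$.

We have $L_t\ge0$, $L_t(0)=0$, $\nabla L_t(0)=0$ and $\nabla^2L_t(0)=I$. The exponential moment bound controls the derivatives of $L_t$ of order at most three on $|u|\le c/2$. Hence there is a constant $R\in(0,c/2]$ with
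$$\tfrac12I\le\nabla^2L_t(u)\le2I\qquad(|u|\le R).\tag{4}$$
This is a weak form of the self-concordance of log-Laplace transforms; compare [BE].

**Lemma 4.** *Let $t$ be $c$-regular.*

(i) *If $|u_t(s)|,|u_t(s')|\le R$, then $s,s'\in\Theta$ and $H(s,s')\asymp|u_t(s)-u_t(s')|$.*

(ii) *For all $s\in\Theta$, $H(s,t)\asymp\min(1,|u_t(s)|)$.*

(iii) *If $x=\mu_t+A_ty$ with $|y|<R/4$, then $s\mapsto\Lambda(s)-s\cdot x$ has a unique minimizer $s(x)\in\Theta$, and $H(s(x),t)\le C|y|$.*

*Proof.* Let $u=u_t(s)$ and $u'=u_t(s')$. In (i), estimate (4) gives $\frac1{16}|u-u'|^2\le J(s,s')\le\frac14|u-u'|^2$, and $H^2=1-e^{-J}$. Part (ii) follows from (i), (2) and $H\le1$.

In (iii), the function equals $L_t(u)-u\cdot y$ up to an additive constant. This expression vanishes at $0$ and is at least $|u|^2/4-|u||y|$ on $|u|\le R$. Its minimum over that ball is therefore attained where $|u|\le4|y|<R$. By strict convexity this point is the unique global minimizer. Now apply (i). ∎

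## 3. The approximation theorem

The next lemma is a quantitative weighted approximation result of Bernstein type. Write $|u|_1=\sum|u_i|$.

**Lemma 5.** *Let $r>0$ and $\lambda\ge1$. Let $f$ be a $1$-Lipschitz function on $\mathbb R^d$ supported in the closed unit ball. There is a finite sum $Q(u)=\sum_kc_ke^{y_k\cdot u}$, with $y_k\in[-r,r]^d$, such that*
$$\sum|c_k|\le\exp(e^{C\lambda}),\qquad |f(u)-Q(u)|\le\frac C\lambda e^{r|u|_1}\quad(u\in\mathbb R^d).$$
*Here $C$ depends only on $d$ and $r$.*

*Proof.* We first approximate $e^{\mathrm i\xi u}$ in one variable, for real $|\xi|\le\lambda$.

The map $z(\zeta)=\frac{4r}\pi\arctan\zeta$ sends the unit disc conformally onto the strip $|\operatorname{Re}z|<r$. So $F_u(\zeta)=e^{uz(\zeta)}$ is bounded on the disc by $e^{r|u|}$. Moreover $e^{\mathrm i\xi u}=F_u(\zeta^*)$, where $\zeta^*=\mathrm i\tanh\frac{\pi\xi}{4r}$. We have $|\zeta^*|\le1-\delta$ with $\delta=e^{-\pi\lambda/(2r)}$.

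Interpolate $F_u$ at the points $\zeta_k=k\delta/(4N)$, $0\le k\le N$. With $\ell_k$ the Lagrange basis polynomials, the value of the interpolant at $\zeta^*$ is
$$Q_\xi(u)=\sum_k\ell_k(\zeta^*)e^{uz(\zeta_k)}.$$
The exponents $z(\zeta_k)$ lie in $[0,r)$ and do not depend on $\xi$. Hermite's remainder formula, on circles with radius tending to $1$, gives
$$|e^{\mathrm i\xi u}-Q_\xi(u)|\le\frac1\delta\Big(\frac{1-3\delta/4}{1-\delta/4}\Big)^{N+1}e^{r|u|}\le\delta^{-1}e^{-N\delta/2}e^{r|u|}.$$
Since $|\zeta^*-\zeta_k|\le1$, we also have
$$\sum_k|\ell_k(\zeta^*)|\le\sum_k\frac{(4N/\delta)^N}{k!(N-k)!}\le(8e/\delta)^N .$$
Take $\varepsilon=\lambda^{-d-1}$ and $N=\lceil\frac2\delta\log\frac1{\delta\varepsilon}\rceil$. The error is then at most $\varepsilon e^{r|u|}$, and the coefficient sum is at most $\exp(e^{C\lambda})$.

For $\xi\in[-\lambda,\lambda]^d$, the product $\prod_iQ_{\xi_i}(u_i)$ therefore approximates $e^{\mathrm i\xi\cdot u}$ within $2^d\varepsilon e^{r|u|_1}$.

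Finally, convolve $f$ with $\lambda^d\phi(\lambda\,\cdot)$, where $\phi$ is a fixed Schwartz function of integral $1$ with Fourier transform supported in the unit ball. The result is within $C/\lambda$ of $f$ and has the form $\int_{|\xi|\le\lambda}g(\xi)e^{\mathrm i\xi\cdot u}d\xi$ with $|g|\le C$. Replace $e^{\mathrm i\xi\cdot u}$ by the product above to obtain $Q$. ∎

**Theorem 6.** *Let $S\subset\Theta$ be any set of $c$-regular points. If $\|\sigma\|_{\rm Lip}\le1$ on $S$ and $\lambda\ge1$, there is a symbol $a$ with*
$$\|a\|_\infty\le\exp(e^{C\lambda}),\qquad\sup_S|\sigma-\gamma_a|\le C/\lambda .$$

*Proof.* **Step 1: a partition of unity.** By Lemma 4(ii), choose a constant $\eta>0$ such that, for $t\in S$, the inequality $H(s,t)\le2\eta$ implies $|u_t(s)|\le R/2$. Let $\{t_j\}$ be a maximal $\eta$-separated subset of $S$. It is countable, because $L^2$ is separable. We write $u_j,L_j,q_j,\mu_j,A_j$ for the objects attached to $t_j$.

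Fix $s\in S$. The points $t_j$ with $H(s,t_j)\le2\eta$ have images under $u_s$ in the ball of radius $R/2$. By Lemma 4(i) these images are $\eta/C$-separated, so there are at most $C$ of them.

Put $\beta_j=(2\eta-H(\cdot,t_j))_+$. Then $\sum_j\beta_j$ is at least $\eta$ on $S$, and its Lipschitz norm is at most $C$. So the functions $\chi_j=\beta_j/\sum_i\beta_i$ sum to $1$ and satisfy $\|\chi_j\|_{\rm Lip}\le C$.

**Step 2: disjoint boxes.** Put $B_j=\mu_j+A_j[-2r,2r]^d$. By Lemma 4(iii) we can choose the constant $r>0$ so that $2r\sqrt d<R/4$ and
$$H(s(x),t_j)<\eta/2\qquad(x\in B_j).$$
The point $s(x)$ does not depend on $j$, and the $t_j$ are $\eta$-separated. Hence the boxes $B_j$ are pairwise disjoint. Note also that $q_j\ge c$ on $[-2r,2r]^d$.

**Step 3: local symbols.** Let $\psi=(2r)^{-d}1_{[-r,r]^d}$ and $\Psi(u)=\int e^{u\cdot y}\psi(y)\,dy\ge1$. On the set $u_j(S)$ define
$$f_j(u)=\chi_j(s)\sigma(s)e^{L_j(u)}/\Psi(u),\qquad u=u_j(s).$$
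This function vanishes for $|u|>R/2$. On $|u|\le R$ it is bounded and Lipschitz, uniformly in $j$, by (4) and Lemma 4(i). It remains $C$-Lipschitz when extended by zero to all of $\{|u|\ge R\}$. Extend it to a $C$-Lipschitz function on $\mathbb R^d$ by McShane's theorem.

Lemma 5, applied to $f_j/C$, gives an approximant $Q_j(u)=\sum_kc_ke^{y_k\cdot u}$ of $f_j$. Define $a_j$ to be zero outside $B_j$, and on $B_j$ put
$$a_j(\mu_j+A_jy)=\frac1{q_j(y)}\sum_kc_k\psi(y-y_k).$$
Then $\|a_j\|_\infty\le\exp(e^{C\lambda})$ and $\gamma_{a_j}(s)=e^{-L_j(u)}\Psi(u)Q_j(u)$.

The translates of $[-r,r]^d$ by the vectors $v\in\{\pm r\}^d$ tile $[-2r,2r]^d$. Therefore
$$e^{r|u|_1}\Psi(u)\le\sum_ve^{u\cdot v}\Psi(u)=(2r)^{-d}\int_{[-2r,2r]^d}e^{u\cdot y}dy\le Ce^{L_j(u)}\int_{B_j}p_s .$$
Consequently, for every $s\in S$,
$$|\chi_j(s)\sigma(s)-\gamma_{a_j}(s)|=e^{-L_j(u)}\Psi(u)|f_j(u)-Q_j(u)|\le\frac C\lambda\int_{B_j}p_s.\tag{5}$$

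**Step 4: summation.** Let $a=\sum_ja_j$. The supports are disjoint, so $\|a\|_\infty\le\exp(e^{C\lambda})$ and $\gamma_a=\sum_j\gamma_{a_j}$. Sum (5) over $j$ and use $\sum_j\int_{B_j}p_s\le1$. ∎

**Proof of Theorem 1(a,b).** Theorem 6 applies with constants depending only on $d$. For (b), take $\lambda=C^{-1}\log\log K$ if this is at least $1$, and take $a=0$ otherwise.

For (a), the inclusion $\gamma_a\in\mathrm{BUC}(S)$ follows from (1). A real $\sigma\in\mathrm{BUC}(S)$ is the uniform limit, as $N\to\infty$, of the Lipschitz functions $\inf_m(\sigma(m)+NH(\cdot,m))$. So (b) implies density. ∎

## 4. The full Toeplitz algebra: proof of Theorem 1(c)

Sufficiency follows from (a). For necessity it is enough to prove that $T=T_{f_1}\cdots T_{f_l}$, with $\|f_i\|_\infty\le1$, satisfies
$$|\langle Te_m,e_m\rangle-\langle Te_n,e_n\rangle|\le C_{d,l}\,H(m,n)^{1/8},\tag{6}$$
since such products span a dense subspace of the Toeplitz algebra. We use a Muckenhoupt-type weighted estimate.

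Multiplication by $\sqrt w$ identifies $L^2(\Omega,W)$ with $L^2(\{w>0\}\times\mathbb T^d)$. The vector $e_k$ becomes $g_k(x)e^{\mathrm ik\cdot\theta}$, where $g_k=\sqrt{p_k}$. On the $k$-th Fourier mode, $\Pi$ acts as the projection $\Pi_k$ onto $g_k$ if $k\in S$, and as $\Pi_k=0$ otherwise.

Fix $m\ne n$ in $S$. Put $v=m-n$, $\ell(x)=v\cdot(x-\mu_n)$ and $h=|\ell|^{1/8}$. For $k\in S$, let $\tau_k=|A_kv|$ be the standard deviation of $\ell$ under $p_k$, and let $\nu_k=(\int\ell^2p_k)^{1/2}\ge\tau_k$.

By Prékopa's theorem, $\ell$ has a log-concave density under $p_k$. Its mean has modulus at least $\nu_k-\tau_k$. By (3) in dimension one, on $[-\nu_k/2,\nu_k/2]$ this density is at most $C\tau_k^{-1}e^{-c_1\nu_k/(2\tau_k)}\le C/\nu_k$. Hence $\int|\ell|^{-1/2}p_k\le C\nu_k^{-1/2}$. With Hölder's inequality this gives
$$\|h^{-2}g_k\|\le C\nu_k^{-1/4},\qquad\|h^{-1}g_k\|\le C\nu_k^{-1/8},\qquad\|hg_k\|\le\nu_k^{1/8}.\tag{7}$$
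Thus $\|h\Pi_kF\|\le\|hg_k\|\,\|h^{-1}g_k\|\,\|hF\|\le C\|hF\|$. Summing squares over the modes, we get
$$\|h\Pi F\|\le C\|hF\|.\tag{8}$$

Let $\Pi'=e^{-\mathrm iv\cdot\theta}\,\Pi\, e^{\mathrm iv\cdot\theta}$. On the $k$-th mode, $\Pi'-\Pi$ acts as $D_k=\Pi_{k+v}-\Pi_k$. If neither index lies in $S$, then $D_k=0$. Otherwise let $\tau$ be the minimum of $\tau_{k'}$ over $k'\in\{k,k+v\}\cap S$.

If $\tau\le R$, Lemma 4(i) shows that both indices lie in $S$ and that $\|D_k\|\le2\|g_{k+v}-g_k\|\le C\tau$. So in all cases $\|D_k\|\le C\min(1,\tau)$. By Cauchy–Schwarz and (7),
$$\|h^{-1}D_k\|^2\le\|D_k\|\,\|h^{-2}D_k\|\le C\min(1,\tau)\,\tau^{-1/4}\le C .$$
Since each $D_k$ is self-adjoint, duality gives
$$\|(\Pi'-\Pi)F\|\le C\|hF\|.\tag{9}$$

Let $X=f_1\Pi f_2\cdots\Pi f_l$, and define $X'$ in the same way with $\Pi'$. Then $\langle Te_n,e_n\rangle=\langle Xe_n,e_n\rangle$ and $\langle Te_m,e_m\rangle=\langle X'e',e'\rangle$, where $e'=g_me^{\mathrm in\cdot\theta}$. We have $\|e'-e_n\|=\sqrt2H(m,n)$ and
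$$X'-X=\sum_{i<l}f_1\Pi'\cdots\Pi'f_i\,(\Pi'-\Pi)\,f_{i+1}\Pi\cdots\Pi f_l .$$
By (7)–(9), $\|(X'-X)e_n\|\le C_{d,l}\nu_n^{1/8}$, and $\nu_n=|u_n(m)|$. The left side of (6) is also at most $2$. Lemma 4(ii) now gives (6). ∎

## 5. Two examples

### Proof of Theorem 1(d)

**The weight.** Let $x_1=0$ and $x_{k+1}=x_k+2/k$. Let $V$ be the continuous convex function that equals $-x$ for $x\le0$ and has slope $k^3$ on $[x_k,x_{k+1}]$. Then $\varphi(z)=V(\log|z|^2)+\log|z|^2$ vanishes on the unit disc and is subharmonic on $\mathbb C$. Here $w=\pi e^{-V}$ and $S=\mathbb N_0$.

Put $y=k(x-x_k)-1$ and $s=k^3+ku$. Under $p_s$, the density of $y$ is proportional to
$$e^{uy-V_k(y)},\qquad\text{where } V_k=0\text{ on }[-1,1]\text{ and } V_k(y)\ge k(|y|-1).\tag{10}$$
Suppose $k\to\infty$ and $u=u_k\to u_\infty$. By dominated convergence these densities converge, in $L^1$ and with all moments, to $e^{u_\infty y}1_{[-1,1]}/Z(u_\infty)$. Here $Z(u)=2\sinh(u)/u\le2\cosh u$. In particular $A_n\ge c/k$ whenever $k\ge2$ and $|n-k^3|\le k$.

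**The sequence.** Let $(\lambda_k)$ be a sequence of positive integers in which every positive integer occurs infinitely often. Put $\Delta_\lambda(u)=(1/\lambda-|u|)_+$ and
$$\sigma(n)=\sum_{k\ge2}\Delta_{\lambda_k}\Big(\frac{n-k^3}k\Big).$$
The support of the $k$-th term is at distance at least $k$ from the other supports. For $n$ in that support and any $m$, Lemma 4(ii) gives
$$|\sigma(m)-\sigma(n)|\le\min(1,|m-n|/k)\le CH(m,n).$$
So $\sigma$ is Lipschitz.

**The lower bound.** Suppose that $\|a\|_\infty\le K$ and $\|\sigma-\gamma_a\|_\infty\le1/(4\lambda)$ for some positive integer $\lambda$. Along the indices $k$ with $\lambda_k=\lambda$, take a weak\* subsequential limit $b$ of the functions $y\mapsto a(x_k+(y+1)/k)$. Put $F(z)=\int_{-1}^1b(y)e^{zy}dy$. Evaluating at $n=k^3+\lfloor ku\rfloor$ and passing to the limit gives
$$|F(u)/Z(u)-\Delta_\lambda(u)|\le1/(4\lambda)\qquad(u\in\mathbb R).\tag{11}$$
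Thus $|F(u)|\le(3/\lambda)\cosh u$ on $\mathbb R$, while $|F(z)|\le2K\cosh(\operatorname{Re}z)$ on $\mathbb C$.

Let $N=\lceil\log(K\lambda)\rceil\ge3$ and $\alpha_j=\pi(j-\frac12)$, and put
$$B(z)=\prod_{j=1}^N\frac{z-\mathrm i\alpha_j}{z+\mathrm i\alpha_j}.$$
The function $\lambda FB/\cosh$ is holomorphic and bounded on the strip $0\le\operatorname{Im}z\le\pi N$. Its modulus is at most $3$ on the lower edge and at most $3e^N$ on the upper edge. By the three lines theorem it is at most $3e^{\operatorname{Im}z/\pi}$.

For $0\le t=\operatorname{Im}z\le1$ we have
$$|B(z)|^{-1}\le\prod_{j\le N}\frac{\alpha_j+t}{\alpha_j-t}\le e^{Ct\log N}.$$
The same argument applies in the lower half-plane. Hence $|F(z)|\le C/\lambda$ for $|\operatorname{Re}z|\le2$ and $|\operatorname{Im}z|\le1/\log N$. Cauchy's estimate gives $|(F/Z)'|\le C(\log N)/\lambda$ on $[0,1]$.

By (11), $F/Z$ changes by at least $1/(2\lambda)$ between $0$ and $1/\lambda$. Therefore $\lambda\le C\log N$, which implies $\lambda\le C'\log\log K$. If $\lambda$ is the least integer exceeding this bound, no such $a$ exists, and so $E_K(\sigma)\ge1/(4\lambda)$. ∎

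### Proof of Theorem 3(b)

Multiply the preceding weight by $1+\sum_ii^41_{I_i}(x)$, where $I_i=[x_i,x_i+i^{-4}]$. Fix an integer $u$, take $s=k^3+ku$, and let $k\to\infty$. Multiply the function $e^{uy-V_k(y)}$ of (10) by the new factor and integrate with respect to $x$. The contributions are as follows.

- The term $1$ contributes $O(1/k)$.
- On $I_k$ and $I_{k+1}$, the function in (10) tends uniformly to $e^{-u}$ and $e^u$ respectively.
- On every other $I_i$ we have $|y|\ge\max(2,k\log(i/k))$, and the function in (10) is at most $e^{-k|y|/4}$ for large $k$. These intervals contribute $O(ke^{-k/4})$ in total.

In particular we still have $S=\mathbb N_0$. If $b$ is bounded and $b_k$ is its average over $I_k$, then
$$\gamma_b(k^3+ku)=\frac{b_ke^{-u}+b_{k+1}e^u}{e^{-u}+e^u}+o(1).$$
Hence $\gamma_b(k^3+ku)+\gamma_b(k^3-ku)-2\gamma_b(k^3)\to0$.

For $a=\sum_k(-1)^k1_{I_k}$, the same second difference of $\gamma_a^2$ tends to $2\tanh^2u$. Letting $u\to\infty$ gives $\|\gamma_a^2-\gamma_b\|_\infty\ge\frac12$ for every bounded $b$. Finally, the diagonal of any $T_f$ is $\gamma_b$, where $b$ is the rotation average of $f$. ∎

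## 6. Arbitrary radial weights: proof of Theorem 3(a)

By (1), the generated algebra is a unital C\*-subalgebra of $\mathrm{BUC}(S)\subset C(\beta S)$. Suppose that some $\sigma\in\mathrm{BUC}(S)$ has different limits along two ultrafilters $\mathcal U,\mathcal V$ on $S$. By the Stone–Weierstrass theorem, it suffices to show that some $\gamma_a$ also has different limits along them.

Uniform continuity gives $P\in\mathcal U$, $Q\in\mathcal V$ and $\delta>0$ with $\operatorname{dist}_H(P,Q)\ge2\delta$. Put $\varepsilon=\delta^2/20$. List a maximal $\varepsilon$-separated set $\{t_j\}\subset S$ in increasing order. Choose $\pi:S\to\{t_j\}$ with $H(n,\pi n)<\varepsilon$. Then $\operatorname{dist}_H(\pi P,\pi Q)\ge\delta$.

By (2) and $J\ge H^2$, there is $N$ such that
$$\int\min(p_{t_i},p_{t_j})\le e^{-J(t_i,t_j)}\le e^{-\varepsilon^2|i-j|}\le\varepsilon\qquad(|i-j|\ge N).\tag{12}$$
Shrinking $P$ and $Q$ within their ultrafilters, we may assume that the indices occurring in $\pi P$ are congruent modulo $2N$, and likewise for $\pi Q$.

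Join two points of $\pi P\cup\pi Q$ if their indices differ by less than $N$. The resulting clusters are singletons, or pairs of consecutive points with one point from each set.

Let $G<G'$ be consecutive clusters, and put $m=\max G$ and $n=\min G'$. The increasing function $e^{(n-m)x}M(m)/M(n)$ crosses $1$ at a point $x^*$. By (12),
$$\int_{x>x^*}p_m+\int_{x<x^*}p_n\le\varepsilon .$$
The tail $\int_{x>x^*}p_s$ is nondecreasing in $s$, because the likelihood ratios are monotone. So the two cut points adjacent to a cluster $G$ bound an interval $I_G$ with $\int_{I_G}p_t\ge1-2\varepsilon$ for all $t\in G$. (A missing cut point is taken to be $\pm\infty$.) In particular the cut points increase, and the open intervals $I_G$ are disjoint.

For a singleton $G$, let $b_G=1$ if $G\subset\pi P$ and $b_G=-1$ if $G\subset\pi Q$. For $G=\{m,n\}$ with $m\in\pi P$ and $n\in\pi Q$, let $b_G=(p_m-p_n)/(p_m+p_n)$ on $\{w>0\}$. Then
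$$\gamma_{b_G}(m)=-\gamma_{b_G}(n)=\frac12\int\frac{(p_m-p_n)^2}{p_m+p_n}\ge H(m,n)^2\ge\delta^2 .$$
Put $a=\sum_Gb_G1_{I_G}$, so that $|a|\le1$. Then $\gamma_a\ge\delta^2-4\varepsilon$ on $\pi P$, and (1) gives $\gamma_a\ge\delta^2-7\varepsilon>0$ on $P$. In the same way $\gamma_a\le-(\delta^2-7\varepsilon)$ on $Q$. ∎

## 7. The Gaussian weight: proof of Theorem 2

**Upper bound.** By Cauchy–Schwarz and Plancherel, $\|G_\lambda\|_1\le C\|(1-\Delta)\hat G_\lambda\|_2\le Ce^{\lambda^2}$. Since $|\tilde\sigma|\le\|\sigma\|_\infty$, this gives the bound on $a_\lambda$.

Let $De_n=\sigma(n)e_n$, and let $U_zF(\zeta)=F(\zeta-z)e^{\zeta\bar z-|z|^2/2}$ be the Weyl unitaries. The Berezin transform of $U_zDU_z^*$ is $\tilde\sigma(\cdot-z)$. The Berezin transform of $T_{a_\lambda}$ is
$$\pi^{-1}e^{-|\cdot|^2}*a_\lambda=\kappa_\lambda*\tilde\sigma,\qquad\kappa_\lambda=\lambda^2\kappa(\lambda\,\cdot).$$
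The Berezin transform is injective, so $T_{a_\lambda}=\int\kappa_\lambda(z)U_zDU_z^*\,dz$ in the weak sense. Therefore
$$\gamma_{a_\lambda}(n)=\int\kappa_\lambda(z)\sum_m\sigma(m)|\langle U_z^*e_n,e_m\rangle|^2\,dz.\tag{13}$$

For the number operator $\mathcal N=\zeta\partial_\zeta$ we have $U_z\mathcal NU_z^*=(\zeta-z)(\partial_\zeta-\bar z)$. Thus
$$\sum_m(m-n)^2|\langle U_z^*e_n,e_m\rangle|^2=\|(U_z\mathcal NU_z^*-n)e_n\|^2=(2n+1)|z|^2+|z|^4 .$$
Also $\rho(m,n)^2\le(m-n)^2/\max(n,1)$. So, under the probability distribution in (13), the mean of $\rho(m,n)$ is at most
$$\int\kappa_\lambda(z)(2|z|+|z|^2)\,dz\le C/\lambda .$$
Jensen's inequality gives $|\gamma_{a_\lambda}(n)-\sigma(n)|\le\omega(C/\lambda)$. For large $K$, the choice $Ce^{\lambda^2}=K$ gives the bound on $E_K$. For the remaining $K$ take $a=0$.

**Lower bound.** With the notation of Section 5, put $\sigma(n)=\sum_{k\ge2}\Delta_{\lambda_k}(\sqrt n-3k)$. This sequence is bounded and Lipschitz. Suppose that $\|a\|_\infty\le K$ and $\|\sigma-\gamma_a\|_\infty\le1/(4\lambda)$ for a positive integer $\lambda$.

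Regard $a$ as a function of $r=|z|$. It is proved in [EM16, Section 6] that
$$\gamma_a(n)-\sqrt{2/\pi}\int_0^\infty a(r)e^{-2(r-\sqrt n)^2}dr\to0\qquad(n\to\infty).$$
Take a weak\* subsequential limit $b$ of $a(3k+\cdot)$ along the indices with $\lambda_k=\lambda$, and evaluate at $n=\lfloor(3k+u)^2\rfloor$. The entire function $F(z)=\sqrt{2/\pi}\int b(y)e^{-2(y-z)^2}dy$ then satisfies
$$|F-\Delta_\lambda|\le1/(4\lambda)\ \text{ on }\mathbb R,\qquad|F(z)|\le Ke^{2(\operatorname{Im}z)^2}.$$

Let $Y=\sqrt{\log(K\lambda)}\ge1$. The three lines theorem gives $|\lambda F(z)|\le2e^{3Y|\operatorname{Im}z|}$ for $|\operatorname{Im}z|\le Y$. Cauchy's estimate on discs of radius $1/Y$ gives $|F'|\le CY/\lambda$ on $\mathbb R$.

As before, $\sup_{\mathbb R}|F'|\ge\frac12$. Hence $\lambda\le CY$, which implies $\lambda\le C'\sqrt{\log K}$. The lower bound on $E_K(\sigma)$ follows as in Section 5. ∎

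## 8. Explicit metrics

For a log-concave $w$ in one variable, Lemma 4(ii) reads
$$H(m,n)\asymp\min\big(1,|m-n|\sqrt{\Lambda''(n)}\big).$$
We use the standard bounds $b-\frac12<1/\psi_1(b)<b$, where $\psi_1=(\log\Gamma)''$.

**The weights $e^{-|z|^p}$, $p>0$.** Here $M(s)=\frac{2\pi}p\Gamma(\frac{2s+2}p)$, so $\Lambda''(n)\asymp1/(n+1)$. Taking $m<n$ gives $H\asymp\min(1,\rho)$. Thus the eigenvalue sequences are dense in $\mathrm{RO}$ for every $p>0$.

**Bdarneh's weight $\exp(-(\log_+|z|)^{3/2})$.** Theorem 1 applies. The mode of $p_n$ tends to $+\infty$, and $(\log w)''(x)\to0$ as $x\to+\infty$. Hence $\sup p_n\to0$, and the variance $\Lambda''(n)$ tends to infinity. So $H$ is bounded below off the diagonal, and the eigenvalue sequences are dense in all of $\ell^\infty$. This identifies the closure that [Bd] showed to differ from $\mathrm{RO}$.

**Separately radial symbols on the ball.** Let $\Omega$ be the unit ball and $W=(1-|z|^2)^\alpha$ with $\alpha\ge0$. Define the hyperbolic distance $\varrho$ on $\mathbb N_0^d$ by
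$$\cosh\varrho(m,n)=\sqrt{(|m|_1+d+1)(|n|_1+d+1)}-\sum_i\sqrt{(m_i+1)(n_i+1)} .$$
We claim that $H\asymp\min(1,\varrho)$. By Theorem 1, the eigenvalue sequences are then dense among the bounded $\varrho$-uniformly continuous functions.

Put $b_i=s_i+1$ and $B=\sum b_i$. Then $M(s)$ is proportional to $\prod\Gamma(b_i)/\Gamma(B+\alpha+1)$. Let $c_i=1/\psi_1(b_i)$ for $1\le i\le d$, and let $c_0=1/\psi_1(B+\alpha+1)$. The rank-one inversion formula gives
$$(\nabla^2\Lambda)^{-1}=\operatorname{diag}(c)+\frac{cc^{T}}{c_0-\sum_{i\ge1}c_i},\qquad c=(c_1,\dots,c_d)^T.$$
The denominator lies between $\alpha+\frac12$ and $\alpha+1+\frac d2$, and $|c_i-b_i|\le\frac12$. So, where all $b_i\ge\frac34$, this matrix is comparable to $\operatorname{diag}(b)+bb^T$. Inverting, and putting $\xi_i=\sqrt{b_i}$, we obtain
$$\nabla^2\Lambda\asymp\sum_i\frac{db_i^2}{b_i}-\frac{dB^2}{1+B}=4\Big(|d\xi|^2-\frac{(\xi\cdot d\xi)^2}{1+|\xi|^2}\Big).$$
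The bracket is the metric of the hyperboloid model, whose distance is $\varrho$.

If $H(m,n)$ is small, (4) and Lemma 4 show that the segment $[m,n]$ has hyperbolic length at most $CH(m,n)$. Conversely, suppose $\varrho(m,n)$ is small. The hyperbolic geodesic from $m$ to $n$ stays in the region where all $b_i\ge\frac34$, because each $\operatorname{arsinh}\xi_i$ is $1$-Lipschitz. Applying Lemma 4(ii) along this geodesic gives $H(m,n)\le C\varrho(m,n)$. This proves the claim.
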